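\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{assumption}[lem]{Assumption}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\ue}{u^\ep}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T_c}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of interface propagation in a delayed monostable reaction-diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the singular limit of a monostable reaction-diffusion
equation with delay. Alfaro and Ducrot showed that its solutions
converge to an interface moving at the minimal wave speed. We give
a short and self-contained proof of their theorem. We zoom in on
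the first point where the solution lags behind the interface, and
show that such a point would produce a travelling wave slower than
the minimal one. Neither bistable waves nor spreading theorems nor
parabolic estimates are needed.
\end{abstract}

\section{Introduction}\label{s:intro}

This note is concerned with the behavior, as $\ep\to0^+$, of the
solution $\ue$ of
\begin{equation}\label{eq}
\partial_t u(t,x)=\ep\Delta u(t,x)+\frac1\ep
\left[f(u(t-\ep\tau,x))-u(t,x)\right],\quad t>0,\ x\in\R^N,
\end{equation}
whose history is prescribed by
\begin{equation}\label{eq-ID}
u(\theta,x)=\varphi\left(\frac\theta\ep,x\right),\quad
-\ep\tau\leq\theta\leq0,\ x\in\R^N.
\end{equation}
The delay $\tau>0$ is fixed, and the $C^2$ function
$f:[0,\infty)\to[0,\infty)$ satisfies
\begin{equation}\label{function-f}
\begin{cases}
f(0)=0,\quad f(1)=1,\quad f'(0)>1,\quad f'(1)<1,\\
f'(u)>0\ \text{ and }\ f(u)>u,\quad\forall u\in(0,1).
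\end{cases}
\end{equation}
In population dynamics, $u$ is a density of adults, $f$ a birth
function and $\tau$ a maturation time. The best known example is
Nicholson's blowflies equation in its monotone range. We do not
assume the KPP condition $f(u)\leq f'(0)u$, so the speed of
propagation need not be given by the linearization at $0$.

Without delay, limits of this kind go back to Freidlin
\cite{Freidlin} and to Evans and Souganidis \cite{ES}. A proof by
barriers was given in \cite{AD-KPP}, and periodic media were
treated in \cite{AG} by means of a uniform spreading theorem. For
$\tau>0$, the convergence to a moving interface is due to Alfaro
and Ducrot \cite{AD}. Wang and Tian \cite{WT} later extended it to
distributed delays. Our purpose is to give an elementary proof of
the theorem of \cite{AD}, for the following initial data.

\begin{assumption}\label{ASS}
The function $\varphi:[-\tau,0]\times\R^N\to[0,1]$ is uniformly
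continuous, and there are $w_0\in BUC^2(\R^N,\R)$ and
$v_0\in BUC(\R^N,[0,1))$ with the following properties.
\begin{itemize}
\item[(i)] The set $\Omega_0:=\{w_0>0\}$ is a nonempty, bounded,
convex and smooth domain, and
$\operatorname{supp}v_0=\overline{\Omega_0}$.
\item[(ii)] $w_0(x)\leq\varphi(\theta,x)\leq v_0(x)$ for all
$(\theta,x)\in[-\tau,0]\times\R^N$.
\end{itemize}
\end{assumption}

\begin{rem}
In \cite{AD} the normal derivative of $w_0$ on
$\Gamma_0:=\partial\Omega_0$ is also required to stay away from
zero. We shall not need this.
\end{rem}

Two pieces of notation enter the statement. First, a {\it
travelling wave} with speed $c>0$ is a nonincreasing function
$U\in C^2(\R)$ such that
\begin{equation}\label{eq-TW}
\begin{cases}
U''(z)+cU'(z)+f(U(z+c\tau))-U(z)=0,\quad\forall z\in\R,\\
U(-\infty)=1,\quad U(\infty)=0.
\end{cases}
\end{equation}
As in \cite{AD}, $c^*>0$ denotes the {\it minimal speed} (see
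\cite{Schaaf,LZ,TPT}): there is a travelling wave $U^*$ with speed
$c^*$, and there is none with speed $c\in(0,c^*)$. This definition
is all that we use about $c^*$.

Second, let $\Gamma_0$ move outwards with constant normal velocity
$c>0$, and call $\Omega_t^c$ the region it encloses at time $t$.
Since $\Omega_0$ is convex,
\begin{equation}\label{Omega}
\Omega_t^c=\{x\in\R^N:\ \dist(x,\Omega_0)<ct\},\quad t>0.
\end{equation}

\begin{thm}[Convergence to a propagating interface, \cite{AD}]\label{THEO}
Suppose that \eqref{function-f} and Assumption \ref{ASS} hold, and
let $\ue$ solve \eqref{eq}--\eqref{eq-ID}. Fix any $t_0>0$.
\begin{itemize}
\item[(i)] If $0<c<c^*$, then
$$
\lim_{\ep\to0^+}\ \sup_{t\geq t_0}\
\sup_{x\in\overline{\Omega_t^c}}|1-\ue(t,x)|=0.
$$
\item[(ii)] If $c>c^*$, then
$$
\lim_{\ep\to0^+}\ \sup_{t\geq t_0}\
\sup_{x\in\R^N\setminus\Omega_t^c}\ue(t,x)=0.
$$
\end{itemize}
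\end{thm}

Part $(ii)$ is a comparison with planar waves, and we keep the
argument of \cite{AD}. The difficulty lies in $(i)$. In \cite{AD},
the generation of the interface is first obtained from estimates on
two derivatives of the semiflow of a delay differential equation.
Then $f$ is approximated by bistable nonlinearities, and moving
sub-solutions are built from the corresponding waves. This relies
on the existence, decay and global stability of delayed bistable
waves, and on the convergence of their speeds to $c^*$. One could
also try to reduce $(i)$ to a spreading theorem in the spirit of
\cite{Weinberger,TZ,LZ}, but the work is then done by that theorem.

Here we construct no moving sub-solution, and we do not study the
generation of the interface. We consider the first time at which
$\ue$ fails to be close to $1$ in a cone of speed $c<c^*$. After
zooming in, we obtain a super-solution, defined for all negative
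times, which is bounded away from $0$ on a half-space moving at
speed $c$ and is not identically $1$. A monotone iteration below it
yields a travelling wave with speed $c$, which is absurd. The
argument works on Duhamel's formula, where the delay is only a
shift, and its tools are Fatou's lemma and Helly's selection
theorem. It is not quantitative: we do not recover the generation
time $O(\ep|\ln\ep|)$ obtained along the way in \cite{AD}.

The ingredients have the following origins. Touching a level set
with an expanding domain and passing to a half-space is the method
of Rossi \cite{Rossi} for equations without delay. In the
monostable case he concludes by a sliding comparison with fronts
connecting a negative state to $1$. The iteration above an obstacle
is due to Weinberger \cite{Weinberger}. Its use to construct waves,
with a vanishing obstacle, follows Li, Weinberger and Lewis
\cite{LWL} and, most closely, Yagisita
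\cite[Proposition 2]{Yagisita}. The integral formulation is that of
Diekmann \cite{Diekmann} and of Thieme and Zhao \cite{TZ}. Our
contribution is to run the iteration directly below the blow-up
limit, which removes the need for any auxiliary front and for any
regularity of that limit.

The note is organized as follows. Section \ref{s:preli} puts
\eqref{eq} and \eqref{eq-TW} in integral form. In Section
\ref{s:small} an explicit barrier keeps $\ue$ positive in
$\Omega_0$ for bounded times. Section \ref{s:below} contains the
main argument and proves Theorem \ref{THEO} $(i)$. Part $(ii)$ is
proved in Section \ref{s:above}.

\section{Preliminary}\label{s:preli}

\subsection{Integral formulation and comparison}

Let $G_s(y):=(4\pi s)^{-N/2}e^{-|y|^2/4s}$ be the heat kernel. The
(mild) solution of \eqref{eq}--\eqref{eq-ID} is given, for $t>0$,
by Duhamel's formula
\begin{equation}\label{duhamel}
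\begin{split}
\ue(t,x)={}&e^{-t/\ep}\int_{\R^N}G_{t/\ep}(y)\,\ue(0,x+\ep y)\,dy\\
&+\int_0^{t/\ep}\!\!\int_{\R^N}e^{-s}G_s(y)\,
f\big(\ue(t-\ep s-\ep\tau,x+\ep y)\big)\,dy\,ds.
\end{split}
\end{equation}
This determines $\ue$ on successive time intervals of length
$\ep\tau$. The solution is continuous, and $0\leq\ue\leq1$ because
the weights in \eqref{duhamel} have total mass $1$.

We set $f(u):=u$ for $u<0$. Then, on $(-\infty,1]$, the function
$f$ is continuous and nondecreasing, and $f(u)\geq u$. We also
write
$$
\mathcal L^\ep[v](t,x):=\partial_tv(t,x)-\ep\Delta v(t,x)
-\frac1\ep\left[f(v(t-\ep\tau,x))-v(t,x)\right].
$$

\begin{lem}[Comparison]\label{LE-comp}
Let $v:[-\ep\tau,\infty)\times\R^N\to(-\infty,1]$ be such that $v$,
$\partial_tv$, $\nabla v$, $D^2v$ are continuous, and bounded for
bounded times. If $\mathcal L^\ep[v]\leq0$ for $t>0$ and $v\leq\ue$
for $t\leq0$, then $v\leq\ue$ everywhere. The same holds with these
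three inequalities reversed.
\end{lem}

\begin{proof}
The function $v$ satisfies \eqref{duhamel} with $\leq$ in place of
$=$. If $v\leq\ue$ up to time $j\ep\tau$, the monotonicity of $f$
orders the two right-hand sides up to time $(j+1)\ep\tau$. We
conclude by induction on $j$. The reverse case is identical.
\end{proof}

For a Borel function $W$ of $(t,x)$ with values in $[0,1]$, define
$$
\A W(t,x):=\int_0^\infty\!\!\int_{\R^N}e^{-s}G_s(y)\,
f\big(W(t-s-\tau,x+y)\big)\,dy\,ds.
$$
The operator $\A$ preserves order, and $\A W(t,\cdot)$ depends only
on the values of $W$ before time $t$.

Let us extend $\ue$ by $0$ for $t<-\ep\tau$. As $f(0)=0$, the last
integral in \eqref{duhamel} may then be taken over all $s>0$, and
this extended integral vanishes when $t\leq0$. Dropping the first
term of \eqref{duhamel}, we find that, for any $(\bar t,\bar x)$,
\begin{equation}\label{zoom}
W(t,x):=\ue(\bar t+\ep t,\bar x+\ep x)\quad\text{satisfies}\quad
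W\geq\A W\ \text{ in }\R\times\R^N.
\end{equation}

\subsection{Travelling waves as fixed points}

Fix $c>0$, set $\lambda:=\sqrt{1+c^2/4}$, and let $g_s$ be the one
dimensional heat kernel. Consider the probability density
$$
k_c(\xi):=\int_0^\infty e^{-s}g_s(\xi-cs)\,ds
=e^{c\xi/2}\int_0^\infty e^{-\lambda^2s}g_s(\xi)\,ds
=\frac1{2\lambda}\,e^{c\xi/2-\lambda|\xi|}.
$$
For a Borel function $a:\R\to[0,1]$, define
$$
\T a(z):=\int_\R k_c(\xi)\,f\big(a(z+c\tau+\xi)\big)\,d\xi.
$$
The operator $\T$ preserves order, commutes with translations, and
maps nonincreasing functions to nonincreasing functions. By
dominated convergence, it is continuous for pointwise convergence
of sequences, and $(\T a)(\pm\infty)=f(a(\pm\infty))$ when $a$ is
monotone.

\begin{lem}[Planar functions]\label{LE-planar}
Let $a:\R\to[0,1]$ be a Borel function.
\begin{itemize}
\item[(i)] If $|\nu|=1$ and $V(t,x)=a(x\cdot\nu-ct)$, then
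$\A V(t,x)=\T a(x\cdot\nu-ct)$.
\item[(ii)] If $a=\T a$, then $a\in C^2(\R)$ and $a$ solves the
differential equation in \eqref{eq-TW}.
\end{itemize}
\end{lem}

\begin{proof}
We have $V(t-s-\tau,x+y)=a(x\cdot\nu-ct+c\tau+\xi)$ with
$\xi=cs+y\cdot\nu$. Under the measure $e^{-s}G_s(y)\,dy\,ds$, the
variable $\xi$ has density $k_c$. This is $(i)$.

If $a=\T a$, then $a$ is the convolution of an integrable function
with a bounded one, so it is continuous. The explicit formula for
$k_c$ gives $-k_c''+ck_c'+k_c=\delta_0$. Hence
$a''+ca'-a=-f(a(\cdot+c\tau))$ in the sense of distributions. The
right-hand side is continuous, and $(ii)$ follows.
\end{proof}

\section{A lower barrier for bounded times}\label{s:small}

The next estimate is all that we need from the early stage of the
dynamics.

\begin{lem}[Persistence in $\Omega_0$]\label{LE-small}
Let $C:=\|\Delta w_0\|_\infty$. Then, for all $\ep>0$,
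$$
\ue(t,x)\geq w_0(x)-C\ep(t+\ep\tau),\quad
\forall(t,x)\in[-\ep\tau,\infty)\times\R^N.
$$
\end{lem}

\begin{proof}
Call $v$ the right-hand side. We have $v\leq w_0\leq1$, and
$v\leq\ue$ for $t\leq0$ by Assumption \ref{ASS} $(ii)$. Moreover,
$$
\partial_tv-\ep\Delta v=-\ep(C+\Delta w_0)\leq0,\qquad
f(v(t-\ep\tau,x))\geq v(t-\ep\tau,x)\geq v(t,x).
$$
Thus $\mathcal L^\ep[v]\leq0$, and Lemma \ref{LE-comp} applies.
\end{proof}

\section{Control from below via a Liouville property}\label{s:below}

\subsection{Super-solutions defined for all negative times}

The minimality of $c^*$ is used only in the following statement.

\begin{prop}[Liouville property]\label{PROP-liouville}
Let $0<c<c^*$, $|\nu|=1$ and $\delta\in(0,1)$. Let
$W:(-\infty,0]\times\R^N\to[0,1]$ be a Borel function such that
$$
W\geq\A W\ \text{ everywhere},\qquad
W(t,x)\geq\delta\ \text{ whenever }x\cdot\nu<ct.
$$
Then $W\equiv1$.
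\end{prop}

\begin{proof}
Assume that $W(\bar t,\bar x)<1$ at some point, and fix $\mu$ with
$W(\bar t,\bar x)<\mu<1$. We shall construct a travelling wave with
speed $c$.

For $\eta\in(0,\delta)$, define
$$
a_0:=\eta\,\mathbf 1_{(-\infty,0)},\qquad
a_{j+1}:=\max(a_0,\T a_j).
$$
By induction, each $a_j:\R\to[0,1]$ is nonincreasing, and
$a_j\leq a_{j+1}$. Furthermore,
\begin{equation}\label{below-W}
a_j(x\cdot\nu-ct)\leq W(t,x),\quad\forall t\leq0,\ x\in\R^N.
\end{equation}
Indeed, this holds for $j=0$ by hypothesis. If it holds for $j$,
Lemma \ref{LE-planar} $(i)$ gives
$\T a_j(x\cdot\nu-ct)\leq\A W(t,x)\leq W(t,x)$, so it holds for
$j+1$.

The limit $a^\eta:=\lim_ja_j$ is nonincreasing and satisfies
$a^\eta=\max(a_0,\T a^\eta)$. In particular
\begin{equation}\label{almost}
\T a^\eta\leq a^\eta\leq\T a^\eta+\eta.
\end{equation}
The number $\ell:=a^\eta(-\infty)\in[\eta,1]$ therefore satisfies
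$f(\ell)\leq\ell$, which forces $\ell=1$. On the other hand,
$a^\eta(\bar x\cdot\nu-c\bar t\,)<\mu$ by \eqref{below-W}. Hence
$a^\eta$ crosses the level $\mu$, and it has a translate $U_\eta$
such that
\begin{equation}\label{normalize}
U_\eta(-1)\geq\mu\geq U_\eta(1).
\end{equation}

By Helly's selection theorem, along some sequence $\eta\to0$ the
functions $U_\eta$ converge pointwise to a nonincreasing
$U:\R\to[0,1]$. Since \eqref{almost} is invariant under
translations, we get $U=\T U$. So $U(\pm\infty)$ are fixed points
of $f$, that is, they belong to $\{0,1\}$. As $0<\mu<1$,
\eqref{normalize} gives $U(-\infty)=1$ and $U(\infty)=0$. By Lemma
\ref{LE-planar} $(ii)$, $U$ is a travelling wave with speed
$c<c^*$, a contradiction.
\end{proof}

\subsection{Propagation in cones}

We now show that each point of $\Omega_0$ is the vertex of a cone
in which $\ue$ tends to $1$.

\begin{prop}[Convergence in a cone]\label{PROP-cone}
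Let $x_0\in\Omega_0$, $0<c<c^*$ and $t_0>0$. Then $\ue\to1$ as
$\ep\to0^+$, uniformly in $\{(t,x):\ t\geq t_0,\ |x-x_0|\leq ct\}$.
\end{prop}

\begin{proof}
We may take $x_0=0$. Decreasing $t_0$ only strengthens the claim,
so we may also assume that the closed ball $\{|x|\leq ct_0\}$ lies
in $\Omega_0$. By Lemma \ref{LE-small}, there is $\delta\in(0,1)$
such that, for all small $\ep$,
\begin{equation}\label{start}
\ue(t,x)\geq\delta\quad\text{ for }0\leq t\leq t_0,\ |x|\leq ct_0.
\end{equation}

Suppose that the claim fails. Then there are $m\in(\delta,1)$ and
$\ep_n\to0$ such that \eqref{start} holds for each $\ep_n$ and each
closed set
$$
F_n:=\{(t,x):\ t\geq t_0,\ |x|\leq ct,\ u^{\ep_n}(t,x)\leq m\}
$$
is nonempty. Since $F_n\cap\{t\leq T\}$ is compact for every $T$,
we can choose $(t_n,x_n)\in F_n$ with $t_n$ minimal. This choice,
\eqref{start} and the continuity of $u^{\ep_n}$ imply
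\begin{equation}\label{before}
u^{\ep_n}(t,x)\geq\delta\quad\text{ for }0\leq t\leq t_n,\
|x|\leq ct.
\end{equation}
Write $x_n=|x_n|\nu_n$ with $|\nu_n|=1$. After extraction,
$\nu_n\to\nu$. No bound on $t_n$ from above is needed. For $t\leq0$
and $x\in\R^N$, set
$$
W_n(t,x):=u^{\ep_n}(t_n+\ep_nt,x_n+\ep_nx),\qquad
W(t,x):=\liminf_{n\to\infty}W_n(t,x).
$$
Then $W$ is a Borel function with values in $[0,1]$, and
$W(0,0)\leq m<1$. We reach a contradiction by checking the two
hypotheses of Proposition \ref{PROP-liouville}.

First, $W_n\geq\A W_n$ by \eqref{zoom}. Since $f$ is continuous and
nondecreasing, $\liminf_nf(W_n)=f(W)$. Fatou's lemma thus gives
$W\geq\A W$.

Next, fix $t\leq0$ and $x$ with $x\cdot\nu<ct$. Let $r:=ct_0/2$.
From $|x_n|\leq ct_n$ and $2r\leq ct_n$ we get
$\big||x_n|-r\big|\leq ct_n-r$. Together with the inequality
$|p|\leq(r^2+|p|^2)/(2r)$, applied to $p=r\nu_n+\ep_nx$, this
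yields
$$
|x_n+\ep_nx|\leq\big||x_n|-r\big|+|r\nu_n+\ep_nx|
\leq ct_n+\ep_n\left(x\cdot\nu_n+\frac{\ep_n|x|^2}{2r}\right).
$$
The expression in parentheses tends to $x\cdot\nu<ct$. For large
$n$ we therefore have $|x_n+\ep_nx|\leq c(t_n+\ep_nt)$ and
$0\leq t_n+\ep_nt\leq t_n$, so that $W_n(t,x)\geq\delta$ by
\eqref{before}. Hence $W(t,x)\geq\delta$, and the proof is
complete.
\end{proof}

\vskip 5pt

\noindent{\bf Proof of Theorem \ref{THEO} $(i)$.} Pick
$c'\in(c,c^*)$. Cover the compact set $\overline{\Omega_0}$ by
finitely many open balls of radius $(c'-c)t_0$, with centers
$y_1,\dots,y_k\in\Omega_0$. If $t\geq t_0$ and
$x\in\overline{\Omega_t^c}$, then by \eqref{Omega} some $i$
satisfies
$$
|x-y_i|\leq ct+(c'-c)t_0\leq c't.
$$
It remains to apply Proposition \ref{PROP-cone}, with speed $c'$,
at each of the points $y_1,\dots,y_k$.\qed

\begin{rem}
The conditions $f'(0)>1$ and $f'(1)<1$ were not used. Neither were
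the function $v_0$ or the convexity and smoothness of $\Omega_0$,
once \eqref{Omega} is taken as the definition of $\Omega_t^c$.
\end{rem}

\section{Upper barriers for all times}\label{s:above}

For completeness we include the control from above, following
\cite[Section 5]{AD}. The function $v_0$ is continuous and
compactly supported, so $\|v_0\|_\infty<1$. After a translation of
$U^*$ we may thus assume that $U^*(c^*\tau)\geq\|v_0\|_\infty$.

The first two derivatives of $U^*$ are bounded. Indeed, every unit
interval contains a point where $|(U^*)'|\leq1$, and
$(U^*)'+c^*U^*$ is Lipschitz continuous by \eqref{eq-TW}. This
bounds $(U^*)'$, and then \eqref{eq-TW} bounds $(U^*)''$.

\begin{prop}[Planar super-solutions]\label{PROP-above}
For all $\ep>0$, $t\geq0$ and $x\notin\overline{\Omega_0}$,
$$
\ue(t,x)\leq U^*\left(\frac{\dist(x,\Omega_0)-c^*t}{\ep}\right).
$$
\end{prop}

\begin{proof}
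Let $x_0\in\Gamma_0$, with outward unit normal $\nu$, and set
$$
u^+(t,x):=U^*\left(\frac{(x-x_0)\cdot\nu-c^*t}{\ep}\right).
$$
By \eqref{eq-TW}, $\mathcal L^\ep[u^+]=0$. Let
$-\ep\tau\leq t\leq0$. If $x\in\overline{\Omega_0}$, convexity
gives $(x-x_0)\cdot\nu\leq0$, whence
$u^+(t,x)\geq U^*(c^*\tau)\geq\ue(t,x)$. For any other $x$ we have
$\ue(t,x)=0$. By Lemma \ref{LE-comp}, $\ue\leq u^+$ everywhere.
Given $x\notin\overline{\Omega_0}$, we conclude by choosing for
$x_0$ its projection on $\overline{\Omega_0}$, for which
$(x-x_0)\cdot\nu=\dist(x,\Omega_0)$.
\end{proof}

\begin{rem}
As observed in \cite{AD}, one may allow $\|v_0\|_\infty=1$ if
$f(K_0u)\leq K_0f(u)$ on $[0,1]$ for some $K_0>1$. Part $(i)$ is
unaffected. For part $(ii)$, translate $U^*$ so that
$K_0U^*(c^*\tau)\geq1$. For $u,w\in[0,1]$, the inequality
$u\leq K_0w$ implies $f(u)\leq K_0f(w)$: use the assumption if
$K_0w\leq1$, and $f(w)\geq w$ otherwise. The induction in Lemma
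\ref{LE-comp} then gives $\ue\leq K_0u^+$, which is enough for what
follows.
\end{rem}

\vskip 5pt

\noindent{\bf Proof of Theorem \ref{THEO} $(ii)$.} If $t\geq t_0$
and $x\notin\Omega_t^c$, then $\dist(x,\Omega_0)\geq ct$ by
\eqref{Omega}. Proposition \ref{PROP-above} gives
$$
0\leq\ue(t,x)\leq U^*\left(\frac{(c-c^*)t_0}{\ep}\right),
$$
and the right-hand side tends to $U^*(\infty)=0$ as
$\ep\to0^+$.\qed

\end{document}
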